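# On Secant Varieties and the Normality of Infinitesimal Neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zak's theorem on linear normality compares the sections of $\mathcal O(1)$ on a smooth variety with linear forms. We make the comparison in every degree $k$, for the infinitesimal neighborhoods $X_j$ of a variety $X^n\subset\mathbb P^N$ with arbitrary singularities. If $2n\ge N$ and the secant lines of $X$ fill $\mathbb P^N$, then every section of $\mathcal O(k)$ on $X_j$ is a polynomial as soon as $2k\le 3j-2$. Both inequalities are sharp, and the projected Severi varieties are extremal. We prove a corresponding sharp bound for all secant defective varieties, with the projected Scorza varieties extremal. For smooth varieties in Zak's range the bound improves to $k\le 2j-1$.

## §1. Introduction, Conventions

Let $X^n\subset\mathbb P^N$ be a variety not contained in a hyperplane. Let $\sigma_l(X)$ be the closure of the union of the spans of $l$ points of $X$, and write $\sigma(X)=\sigma_2(X)$. Two integers will govern what follows, the *secant defect* and the *generic rank*:
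$$\delta=2n+1-\dim\sigma(X),\qquad r=\min\{l\mid\sigma_l(X)=\mathbb P^N\}.$$
With this convention $\delta\ge1$ whenever $2n\ge N$.

A subscheme $Y\subset\mathbb P^N$ is *$k$-normal* if every section of $\mathcal O_Y(k)$ is the restriction of a form of degree $k$. The basic link between this property and secant varieties is:

**Zak's Theorem 1.1** ([Z], [LV]). *A smooth variety $X^n\subset\mathbb P^N$ with $3n>2(N-1)$ is $1$-normal. When $3n=2(N-1)$, the only exceptions are the projections of the four Severi varieties.*

Landsberg [L] recovered these results from the local differential geometry of degenerate secant and tangential varieties.

Let $\mathcal I^{(j)}$ be the sheaf of functions vanishing to order at least $j$ at every point of $X$, and let $X_j$ be the scheme it defines. Thus $X_1=X$, and $\mathcal I^{(j)}=\mathcal I^j$ if $X$ is smooth. The scheme $X_j$ is $k$-normal exactly when $H^1(\mathbb P^N,\mathcal I^{(j)}(k))=0$. We ask how large $j$ must be, in terms of $k$, for this to hold.

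On the whole formal neighborhood of $X$ every section is a polynomial, by work of Hironaka and Matsumura [HM]. The bound $k<j$ is elementary (see (2.2)). It is also the range of Faltings' vanishing theorem for symmetric powers of the conormal bundle [F]. Stabilization of the higher cohomology of the $X_j$ is studied in [BBLSZ]. The case $j=2$ is studied in [W], and the case where $k$ is large compared with the degrees of the equations of $X$ in [BEL].

Our main result passes the barrier $k=j$ by a constant factor, with no hypothesis on the singularities or the equations of $X$.

**Theorem 5.1.** *Let $X\subset\mathbb P^N$ be any variety with $\delta\ge1$ and generic rank $r$. If*
$$rk\le (r+1)j-2,$$
*then the restriction $H^0(\mathbb P^N,\mathcal O(k))\to H^0(X_j,\mathcal O(k))$ is bijective.*

**Corollary 5.2.** *Let $X^n\subset\mathbb P^N$ be any variety with $2n\ge N$ and $\sigma(X)=\mathbb P^N$. Then*
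$$H^1(\mathbb P^N,\mathcal I^{(j)}(k))=0\qquad\text{for } 2k\le 3j-2.$$

Under the hypothesis of (1.1) more is true.

**Theorem 6.1.** *Let $X^n\subset\mathbb P^N$ be smooth with $3n>2(N-1)$. Then $X_j$ is $k$-normal for all $k\le 2j-1$.*

These statements add nothing to (1.1) when $j=1$. In particular, the question of Lazarsfeld and Van de Ven, whether $\delta\le 8$ for every smooth $X$ with $\sigma(X)\ne\mathbb P^N$, is not settled here.

In §2 we describe sections on $X_j$ by their derivatives. In §3 we show that (5.1) is sharp, even for smooth varieties. It fails for every $r\ge2$ and every pair $(j,k)$ with $rk=(r+1)j-1$, and it fails without the hypothesis $\delta\ge1$. In §4 we prove a reciprocity law (4.3) between the derivatives of a section at two different points of $X$. This is where the secant defect enters. In §5 we use it to polarize a section at $r+1$ points and so reconstruct a polynomial. In §6 we prove (6.1).

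Two ideas are borrowed. Building a form by interpolation along secant lines goes back at least to Ran [R]. Descending sections along the tangent map, as in §6, is the method of Bogomolov and De Oliveira [BO], whose connectedness theorem we use there.

**Notation.** We work over $\mathbb C$ and write $\mathbb P^N=\mathbb PV$. Varieties are reduced and irreducible. The variety $X$ always spans $\mathbb PV$ and has dimension $1\le n<N$, and $j\ge 1$. We write $\hat X\subset V\setminus\{0\}$ for the cone over $X$ with the origin removed, and $\hat T_x$ for its tangent space at a smooth point $x$. An element $P\in S^bV$ acts as a differential operator $\partial_P$ with constant coefficients. We fix a Hermitian norm on $V$. Finally,
$$\pi_l:\hat X^l\to V,\qquad \pi_l(x_1,\dots,x_l)=x_1+\dots+x_l .$$

## §2. Some remarks on infinitesimal neighborhoods

A section $s$ of $\mathcal O(k)$ on $X_j$ is given by local lifts. These are regular functions, homogeneous of degree $k$, on conical open sets covering $\hat X$, whose differences vanish to order $j$ along $\hat X$.

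For $P\in S^bV$ with $b<j$, the derivative $\partial_Ps$ is therefore a well defined section of $\mathcal O(k-b)$ on $X_{j-b}$. In particular it is a regular function on $\hat X$. The section $s$ is zero exactly when all these functions vanish.

We will repeatedly use Euler's formula. If $g$ is homogeneous of degree $a$, then
$$(\partial_x^{\,i}g)(x)=a(a-1)\cdots(a-i+1)\,g(x).\tag{2.1}$$

**Proposition 2.2.** *$X_j$ is $k$-normal for $k<j$.*

*Proof.* The derivatives of order greater than $k$ have negative degree, so they vanish on $\hat X$. This settles the case $k<0$. If $k\ge0$, the derivatives of order $k$ are constant on $\hat X$. After subtracting a form we may assume that they vanish. Those of lower order then vanish by (2.1) and descending induction. ∎

Injectivity of the restriction map is a classical computation.

**Lemma 2.3.** *A form $G$ of degree $k$ that vanishes to order $j$ along $X$ vanishes on $\sigma_l(X)$ if $k>l(k-j)$.*

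*Proof.* Expand $G(x_1+\dots+x_l)$ into multihomogeneous terms. Each term has degree greater than $k-j$ in some $x_i$. It is thus a multiple of a derivative of $G$ of order less than $j$, evaluated at $x_i$. ∎

## §3. The extremal varieties

Fix $r\ge2$. Let $W$ be the complexified space of Hermitian $(r+1)\times(r+1)$ matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, or over $\mathbb O$ if $r=2$. The matrices of rank one form a smooth variety $Z\subset\mathbb PW$ of secant defect $1,2,4$ or $8$. It is a Scorza variety, and for $r=2$ a Severi variety [Z].

The determinant $F$ has degree $r+1$ and vanishes to order $r$ along $Z$. Moreover
$$\sigma_r(Z)=\{F=0\},\qquad \sigma_{r+1}(Z)=\mathbb PW .$$
Let $X\subset\mathbb PV$ be the projection of $Z$ from the identity matrix $e$. Since $[e]\notin\sigma_r(Z)$, the variety $X$ is isomorphic to $Z$, has the same secant defect, and has generic rank $r$.

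**Proposition 3.1.** *For this $X$, the scheme $X_j$ fails to be $k$-normal whenever $rk=(r+1)j-1$.*

*Proof.* The pairs in question are
$$j=rc+1,\qquad k=(r+1)c+1,\qquad c\ge0.$$
Write $W=V\oplus\mathbb Ce$, with coordinates $(v,t)$. Then $\hat Z$ is the graph of a regular function on $\hat X$, homogeneous of degree one. Choose a form $H(v,t)$ of degree $k$ with $\partial H/\partial t=F^c$.

Let $t_1(v)$ and $t_2(v)$ be local homogeneous extensions of that function to $V$. Then
$$H(v,t_2)-H(v,t_1)=(t_2-t_1)\int_0^1F\big(v,\,t_1+u(t_2-t_1)\big)^c\,du ,$$
and this vanishes to order $1+rc=j$ along $\hat X$. So the functions $H(v,t_i(v))$ define a section $s$ of $\mathcal O(k)$ on $X_j$.

Suppose that $s$ is the restriction of a form $G(v)$. On the smooth hypersurface $t=t_1(v)$, the form $H-G$ vanishes to order $j$ along $\hat Z$. Its transverse derivative $F^c$ vanishes to order $j-1$ along $\hat Z$. Hence $H-G$ vanishes to order $j$ along $\hat Z$ in $W$.

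Since $k>(r+1)(k-j)$, (2.3) shows that $H-G$ vanishes on $\sigma_{r+1}(Z)=\mathbb PW$. This is impossible, because $H$ depends on $t$. ∎

The case $j=k=2$ satisfies the inequality of (5.1) for every $r$. The next example therefore shows that the hypothesis $\delta\ge1$ is needed.

**Proposition 3.2.** *For every $n\ge1$ there is a smooth $X^n\subset\mathbb P^{2n+1}$ such that $X_2$ is not $2$-normal.*

*Proof.* Give $W=\mathbb C^2\otimes\mathbb C^{2n+2}$ the symplectic form $\omega$ that is the product of an area form and a nondegenerate quadratic form. On the cone over the Legendrian variety $\mathbb P^1\times Q^{2n}\subset\mathbb PW$ one has $\omega(z,dz)=0$. Intersect this variety with $n+1$ general quadrics. The result is a smooth $n$-fold $Z$ spanning $\mathbb PW=\mathbb P^{4n+3}$.

The symplectic group is transitive on $\mathbb PW$ and $\dim\sigma(Z)\le2n+1$. So a general Lagrangian $\mathbb P^{2n+1}$ misses $\sigma(Z)$. Choose Darboux coordinates $(x_i,t_i)$ in which this subspace is $\{x=0\}$. The coordinates $x_i$ embed $Z$ as a variety $X\subset\mathbb P^{2n+1}$, and on $\hat X$
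$$d\Big(\tfrac12\sum t_ix_i\Big)=\sum t_i\,dx_i .$$
As $X$ is smooth, there is a section of $\mathcal O(2)$ on $X_2$ with value $\frac12\sum t_ix_i$ and first partial derivatives $t_i$. It does not come from a quadric, since the $t_i$ are not linear combinations of the $x_i$ on $\hat Z$. ∎

By (5.1) these varieties have $\delta=0$, that is, $\sigma(X)=\mathbb P^{2n+1}$. Thus the condition $2n\ge N$ in (5.2) is sharp in every dimension.

## §4. A reciprocity law

A point $(x,y)$ can go to infinity in a fiber of $\pi_2$ only if $[x]$ and $[y]$ come together. There a section is well approximated by a polynomial.

**Lemma 4.1.** *Let $s$ be a section of $\mathcal O(k)$ on $X_j$, with $j\le k+1$. There are a constant $C$ and a bounded family of forms $G_x$ of degree $k$, indexed by $x\in\hat X$, with the following property. If $x,y\in\hat X$, $|x+y|\le1$, $|x|\ge C$ and $0\le b<j$, then*
$$\partial_y^{\,b}(s-G_x)(x)=0,\qquad \big|\partial_x^{\,b}(s-G_x)(y)\big|\le \frac{C}{|x|}.\tag{4.2}$$

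*Proof.* Cover $X$ by finitely many balls in affine charts, such that $s$ has a holomorphic lift on the concentric ball of twice the radius. Given $x$, choose a ball containing $[x]$, and let $\tilde s$ be the corresponding lift. Let $G_x$ be the homogenization of the Taylor polynomial of order $k$ of $\tilde s$ at $[x]$. These forms are bounded. The function $g=\tilde s-G_x$ vanishes to order $k+1$ along $\mathbb C^*x$, which gives the first assertion.

The derivatives of $g$ of order $k+1$ are those of $\tilde s$, and they are homogeneous of degree $-1$. For large $|x|$ they are therefore uniformly $O(1/|x|)$ on the unit ball about $-x$. By Taylor's formula, the same holds for all derivatives of $g$ of lower order. This ball contains $y$.

Put $p=x+y$ and expand $\partial_x^{\,b}=(\partial_p-\partial_y)^b$. By (2.1), $(\partial_x^{\,b}g)(y)$ is a linear combination, with fixed coefficients, of the numbers $(\partial_p^{\,i}g)(y)$ with $i\le b$. Since $|p|\le1$, each of these is $O(1/|x|)$. ∎

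**Proposition 4.3 (Reciprocity).** *Assume $\delta\ge1$. Let $d\ge1$ and let $g$ be a section of $\mathcal O(2d)$ on $X_{d+1}$. Then*
$$(\partial_y^{\,d}g)(x)=(\partial_x^{\,d}g)(y)\qquad\text{for all }x,y\in\hat X .$$

*Proof.* The difference $\Phi(x,y)$ of the two sides is a regular function on $\hat X\times\hat X$. It is zero when $g$ is a form of degree $2d$. Applying (4.2) to $g$, we obtain
$$|\Phi(x,y)|\le C/|x|\qquad\text{if } |x+y|\le1,\ |x|\ge C .$$

Let $p$ be a point in the image of $\pi_2$, with $p\notin\hat X\cup\{0\}$ and $|p|\le1$. Then $\pi_2^{-1}(p)$ is closed in $V\times V$. Each of its components has dimension at least
$$2(n+1)-(\dim\sigma(X)+1)=\delta\ge1 .$$
On such a component $\Phi$ tends to zero at infinity, so it vanishes by the maximum principle.

By homogeneity, $\Phi(x,y)=0$ whenever $x+y\notin\hat X\cup\{0\}$. These pairs are dense, since $X$ is not a linear space. ∎

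We restate this as a gluing property. Let $s$ be a section of $\mathcal O(k)$ on $X_j$, with $j\le k$, and set
$$d=k-j+1 .$$
For $x\in\hat X$, define a linear functional $\Lambda_x$ on the subspace $x^d\cdot S^{j-1}V$ of $S^kV$ by
$$\Lambda_x(x^dP)=d!\,(\partial_Ps)(x).$$
By (2.1),
$$\Lambda_x(x^aP)=a!\,(\partial_Ps)(x)\qquad\text{for } a\ge d,\ P\in S^{k-a}V.\tag{4.4}$$
If $s$ were a form $G$, every $\Lambda_x$ would be a restriction of the single functional $M\mapsto\partial_MG$.

**Corollary 4.5.** *Assume $\delta\ge1$ and $k\ge2d$. For all $x,y\in\hat X$ and $P\in S^{k-2d}V$,*
$$\Lambda_x(x^dy^dP)=\Lambda_y(x^dy^dP).$$

*Proof.* Since $j-(k-2d)=d+1$, the derivative $\partial_Ps$ is a section of $\mathcal O(2d)$ on $X_{d+1}$. Apply (4.3). ∎

## §5. Normality of the neighborhoods

**Theorem 5.1.** *Let $X\subset\mathbb P^N$ be any variety with $\delta\ge1$ and generic rank $r$. If $rk\le(r+1)j-2$, then the restriction $H^0(\mathbb P^N,\mathcal O(k))\to H^0(X_j,\mathcal O(k))$ is bijective.*

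The case $r=2$ is:

**Corollary 5.2.** *Let $X^n\subset\mathbb P^N$ be any variety with $2n\ge N$ and $\sigma(X)=\mathbb P^N$. Then $H^1(\mathbb P^N,\mathcal I^{(j)}(k))=0$ for $2k\le3j-2$.*

The map $\pi_r$ is dominant, but its general fiber may be disconnected. Using one more point removes the difficulty.

**Lemma 5.3.** *Let $f$ be a regular function on $\hat X^{r+1}$. Suppose that at a general point $df$ vanishes on the kernel of $d\pi_{r+1}$. Then $f=G\circ\pi_{r+1}$ for a polynomial $G$ on $V$.*

*Proof.* We first observe that
$$D-\hat X\ \text{ is dense in } V \text{ for every irreducible hypersurface } D\subset V.\tag{5.4}$$
Indeed, the closure of $D-\hat X$ is irreducible and contains $D$. If it were equal to $D$, then $D$ would be invariant under translation along every line $\mathbb Cx$ with $x\in\hat X$. This is impossible, because these lines span $V$.

The hypothesis says that $f$ is algebraic over $\mathbb C(V)$. Let $Y\to V$ be the normalization of $V$ in the field $\mathbb C(V)(f)$. Let $Y_0\to V$ be its normalization in the algebraic closure of $\mathbb C(V)$ inside $\mathbb C(\hat X^r)$, the inclusion being given by $\pi_r$. Both maps are finite. Call their branch divisors $B$ and $B_0$.

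For general $x\in\hat X$, restrict the rational map $\hat X^{r+1}\dashrightarrow Y$ to $\hat X^r\times\{x\}$. The restriction lies over the dominant map $\pi_r+x$, so it is dominant. It induces a finite surjection $Y_0\to Y$ lying over translation by $x$. Ramification indices multiply in towers, so $B-x\subset B_0$.

By (5.4), $B$ is empty. By purity of the branch locus $Y\to V$ is étale, hence an isomorphism. Thus $f=G\circ\pi_{r+1}$ for a rational function $G=G_1/G_2$, written in lowest terms.

The image of $\pi_r$ contains a dense open subset of $V$. So by (5.4) the image of $\pi_{r+1}$ contains the general point of every hypersurface. From
$$G_1\circ\pi_{r+1}=f\cdot(G_2\circ\pi_{r+1})$$
it follows that $G_1$ vanishes on every component of $\{G_2=0\}$. Therefore $G_2$ is constant. ∎

*Proof of (5.1).* The hypothesis can be written
$$k-1>(r+1)(k-j).\tag{5.5}$$
Injectivity follows from (2.3). For surjectivity we may assume $j\le k$, by (2.2). Let $s$ be a section of $\mathcal O(k)$ on $X_j$, and keep the notation $d$, $\Lambda_x$ of §4.

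For $(x_1,\dots,x_{r+1})\in\hat X^{r+1}$ and a multi-index $\alpha$, write $x^\alpha=\prod x_i^{\alpha_i}\in S^{|\alpha|}V$. By (5.5), every multi-index of total degree at least $k-1$ has an entry that is at least $d$. For $|\beta|=k$, $|\alpha|=k-1$ and $v\in V$, set
$$\mu_\beta=\Lambda_{x_i}(x^\beta)\quad\text{where }\beta_i\ge d,\qquad
\lambda_\alpha(v)=\Lambda_{x_i}(x^\alpha v)\quad\text{where }\alpha_i\ge d.$$
By (4.5), these do not depend on the choice of $i$. Our candidate for the value of $s$ at $x_1+\dots+x_{r+1}$ is the regular function
$$f=\sum_{|\beta|=k}\frac{\mu_\beta}{\beta!}.\tag{5.6}$$

Suppose that $x_m$ is a smooth point of $\hat X$. Let $D_v$ denote differentiation with respect to $x_m$ in a direction $v\in\hat T_{x_m}$, and let $e_m$ be the $m$-th unit multi-index. If $\beta_m=0$, then $D_v\mu_\beta=0$. We claim that otherwise
$$D_v\mu_\beta=\beta_m\,\lambda_{\beta-e_m}(v).\tag{5.7}$$

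Choose $i$ with $(\beta-e_m)_i\ge d$, and use it to compute both sides. If $i\ne m$, the functional $\Lambda_{x_i}$ stays fixed, and (5.7) is Leibniz's rule for $x^\beta$.

If $i=m$, write $x^\beta=x_m^{\beta_m}P$, where $P$ is the product of the other factors. Then $\deg P\le k-d-1=j-2$, so $\partial_{vP}s$ is defined on $\hat X$. By (4.4),
$$D_v\mu_\beta=\beta_m!\,(\partial_{vP}s)(x_m)=\beta_m\,\Lambda_{x_m}(x_m^{\beta_m-1}vP).$$
This proves (5.7).

Summing over $\beta$ and $m$, we obtain
$$df=\sum_{|\alpha|=k-1}\frac1{\alpha!}\,\lambda_\alpha(dx_1+\dots+dx_{r+1}).$$
By (5.3), $f=G\circ\pi_{r+1}$ for a polynomial $G$. It is homogeneous of degree $k$ because $f$ is.

It remains to compare $G$ with $s$. Put $w=x_2+\dots+x_{r+1}$ and fix $b<j$. The terms of (5.6) of total degree $b$ in $x_2,\dots,x_{r+1}$ have $\beta_1=k-b\ge d$. By (4.4) their sum is $\frac1{b!}(\partial_w^{\,b}s)(x_1)$. The corresponding part of $G(x_1+w)$ is $\frac1{b!}(\partial_w^{\,b}G)(x_1)$.

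Since $\sigma_r(X)=\mathbb PV$, the vector $w$ runs over a dense subset of $V$. Hence $s$ and $G$ have the same derivatives of order less than $j$ at every $x_1\in\hat X$. ∎

For smooth $X$ the theorem says that suitable tangent cones along $X$ are realized by hypersurfaces.

**Corollary 5.8.** *Let $X$ be smooth with $\delta\ge1$, and let $N_X^*$ be its conormal bundle. The map*
$$H^0(\mathbb P^N,\mathcal I^j(k))\to H^0(X,S^jN_X^*\otimes\mathcal O(k))$$
*is surjective if $rk\le(r+1)(j+1)-2$. It is bijective if $k=j+1$. In particular, every section of $N_X^*(2)$ is the differential of a unique quadric containing $X$.*

*Proof.* A section of $S^jN_X^*\otimes\mathcal O(k)$ is a section of $\mathcal O(k)$ on $X_{j+1}$ that vanishes on $X_j$. Apply (5.1) to $X_{j+1}$. The inequality always holds when $k=j+1$. ∎

## §6. Zak's theorem in every degree

Let $X$ be smooth. Its *tangent map* is the projection
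$$\{([x],[p])\in X\times\mathbb PV\mid p\in\hat T_x\}\longrightarrow\mathbb PV,$$
whose image is the tangential variety. Bogomolov and De Oliveira proved that if $3n>2(N-1)$, the tangent map is surjective with connected fibers ([BO], Theorem 1.3 of the arXiv version).

**Theorem 6.1.** *Let $X^n\subset\mathbb P^N$ be smooth. Suppose that $3n>2(N-1)$, or more generally that the tangent map is surjective with connected fibers. Then $X_j$ is $k$-normal for all $k\le2j-1$.*

*Proof.* Surjectivity of the tangent map gives $2n\ge N$ and $\sigma(X)=\mathbb P^N$. In particular $\delta\ge1$. By (2.2) we may assume $j\le k\le2j-1$.

Given a section $s$ of $\mathcal O(k)$ on $X_j$, define a function on $\hat X\times\hat X$ by
$$f(x,y)=\sum_{b=0}^{j-1}\frac1{b!}(\partial_y^{\,b}s)(x)+\sum_{a=0}^{k-j}\frac1{a!}(\partial_x^{\,a}s)(y).\tag{6.2}$$
This makes sense because $k-j<j$. If $s$ is a form $G$, then $f=G(x+y)$.

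We claim that $f$ is bounded on $\{|x+y|\le1\}$. Where $|x|$ is bounded, this holds because each term is bihomogeneous of nonnegative bidegree. Where $|x|$ is large, (4.2) gives $f=G_x(x+y)+O(1/|x|)$.

Let $M$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $\Delta$. Each point of $M$ determines a secant or tangent line, and the cones over these lines form a rank two bundle $E\subset M\times V$. Outside a proper closed subset, a point of $E$ is uniquely of the form $([x],[y],x+y)$ with $x,y\in\hat X$. By the claim and Riemann's extension theorem, $f$ extends holomorphically to the manifold $E$. It is therefore a section of the pullback of $\mathcal O(k)$ to $\mathbb PE$.

The map $\mathbb P(E|_\Delta)\to\mathbb PV$ is a birational morphism followed by the tangent map. So it is surjective with connected fibers. It follows that over $\Delta$ the section $f$ is the pullback of a form $G$. Replacing $s$ by $s-G$, we may assume that $f$ vanishes over $\Delta$.

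Now $f$ tends to zero at infinity on each fiber $\pi_2^{-1}(p)$ with $p\notin\hat X\cup\{0\}$. As in the proof of (4.3), $f$ vanishes identically. The terms of (6.2) have distinct bidegrees, so
$$(\partial_y^{\,b}s)(x)=0\qquad\text{for } x,y\in\hat X,\ b<j.\tag{6.3}$$

We show by induction on $b<j$ that all derivatives of $s$ of order $b$ vanish on $\hat X$. For $b=0$ this is (6.3). Suppose it holds in order $b-1$. Differentiating along $\hat X$ shows that the form $v\mapsto(\partial_v^{\,b}s)(x)$ is invariant under translation by $\hat T_x$. By (6.3) it then vanishes on $\hat X+\hat T_x$. For general $x$ this set is dense in $V$, since $\hat T_x+\hat T_y=V$ for general $y$ by Terracini's lemma. This completes the induction, so $s=0$. ∎

Both inequalities in (6.1) are sharp. The projected Severi varieties have $3n=2(N-1)$, and by (3.1) they violate the conclusion for every odd $j$. The Palatini threefold in $\mathbb P^5$ satisfies $3n>2(N-1)$ and is not $2$-normal (see [O]), so $2j-1$ cannot be replaced by $2j$.
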